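# The worst-case complexity of Sinkhorn's algorithm for well-bounded costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that Sinkhorn's algorithm reaches marginal error $\varepsilon$ on a $(\tau,\kappa)$-well-bounded entropic transport problem with $n$ columns in $O(e^{14\tau}\kappa^{-6}(\tau+\log\frac{n}{\kappa\varepsilon}))$ iterations. Under the same hypothesis we prove the bound
$$O\big(\kappa^{-1}(e^{3\tau/2}\log(2/\varepsilon)+\log n)\big),$$
where the term $\log n$ disappears after pre-scaling. A refined version of this bound has a matching lower bound, simultaneously in $\tau,\kappa,n$ and $\varepsilon$. We also find a new threshold: the optimal exponential factor is $e^{3\tau/2}$ for $\kappa<1/3$, and $e^{\tau}$ for $\kappa>1/3$.

## 1. Introduction

### 1.1 Setting

Let $\mu,\nu$ be strictly positive probability vectors on finite sets $X,Y$. Let $K=\exp(-\eta\mathbf C)\in[0,1]^{X\times Y}$ be the kernel of a cost matrix $\mathbf C$ with entries in $[0,\infty]$. For $\tau\ge0$ put
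$$\rho=e^{-\tau},\qquad G=\{(x,y):K_{xy}\ge\rho\}.$$
Write $G_x=\{y:(x,y)\in G\}$ and $G^y=\{x:(x,y)\in G\}$, and set
$$\gamma=\min_x\nu(G_x),\qquad \gamma'=\min_y\mu(G^y).$$
Following He [10], the instance is **$(\tau,\kappa)$-well-bounded**, where $0<\kappa\le1$, if $\gamma+\gamma'\ge1+\kappa$. The costs outside $G$ may be arbitrarily large.

Sinkhorn's algorithm produces matrices $P^{(0)},P^{(1)},\dots$. It rescales the rows to have sums $\mu$ at even steps, and the columns to have sums $\nu$ at odd steps. The *plain* algorithm has input $K$. The *pre-scaled* algorithm has input $\operatorname{diag}(\mu)K\operatorname{diag}(\nu)$. Let $\mu^{(k)},\nu^{(k)}$ be the marginals of $P^{(k)}$, and put
$$E_k=\|\mu^{(k)}-\mu\|_1+\|\nu^{(k)}-\nu\|_1,\qquad T(\varepsilon)=\min\{k:E_k\le\varepsilon\}.$$

Let $T_{\rm plain}$ be the supremum of $T(\varepsilon)$ for the plain algorithm over all $(\tau,\kappa)$-well-bounded instances with at most $n$ columns. Let $T_{\rm pre}$ be the supremum for the pre-scaled algorithm over such instances of all sizes.

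The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants. These, and the constants $c,C$, are absolute unless stated otherwise.

### 1.2 Previous results

To my knowledge, the best explicit bounds under this hypothesis are the main theorems of He [10, Theorems 1.1 and 1.2], which extend [9]:
$$T_{\rm plain}=O\Big(\frac{e^{14\tau}}{\kappa^{6}}\Big(\tau+\log\frac n{\kappa\varepsilon}\Big)\Big),\qquad
T_{\rm pre}=O\Big(\frac{e^{14\tau}}{\kappa^{6}}\Big(\tau+\log\frac1{\kappa\varepsilon}\Big)\Big).$$
That paper also proves $T_{\rm plain}\gtrsim\log(n/\varepsilon)$ for one fixed pair $(\tau,\kappa)$.

When all scaled costs are at most $\tau$, which is the case $\kappa=1$, Franklin and Lorenz [6] give a contraction factor $1-\Theta(e^{-\tau})$. Dvurechensky, Gasnikov and Kroshnin [5] give a bound of order $\tau/\varepsilon$ in that case, up to terms depending on the marginals. Wang [16] proves $E_k=O(1/k)$ for kernels with zeros, with constants depending on the marginals, the support and the range of the finite costs.

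Other bounds involve the spectral gap $g$ of the unknown limit matrix [7, 11, 12]. The most recent, due to He [11], is $O((D+\log(n/\varepsilon))/g)$ for doubly stochastic scaling, where $D$ is the logarithmic scaling radius. Its stated consequence for dense matrices treats the density parameters as constants.

### 1.3 New results

For $\lambda,\varepsilon\in(0,1]$ define
$$F(\lambda,\varepsilon)=\frac{1+|\log(\varepsilon/\lambda)|}{\max\{\lambda,\varepsilon\}}.$$
This function is at least $1$ and is nonincreasing in each argument. Multiplying an argument by a constant changes it by at most a constant factor.

**Theorem 1 (upper bounds).** Let $\tau\ge0$ and $\kappa,\varepsilon\in(0,1]$.

(a) With $\lambda=\kappa e^{-3\tau/2}$,
$$T_{\rm plain}\lesssim F(\lambda,\varepsilon)+\frac{\log(n/\kappa)}{\kappa+\varepsilon},\qquad
T_{\rm pre}\lesssim F(\lambda,\varepsilon)+\frac{\log(1/\kappa)}{\kappa+\varepsilon}.$$

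(b) If $\kappa>1/3$, the same bounds hold with $\lambda=\kappa e^{-\tau}$ and constants depending only on $\kappa$.

Since $\log(1/\kappa)\le\log(1/\varepsilon)+\varepsilon/\kappa$, part (a) implies
$$\boxed{\;T_{\rm plain}\lesssim\frac{e^{3\tau/2}\log(2/\varepsilon)+\log n}{\kappa},\qquad
T_{\rm pre}\lesssim\frac{e^{3\tau/2}\log(2/\varepsilon)}{\kappa}.\;}$$
Thus $e^{14\tau}\kappa^{-6}$ becomes $e^{3\tau/2}\kappa^{-1}$, and the coefficient of $\log n$ no longer depends on $\tau$.

**Theorem 2 (lower bounds).**

(a) Fix $\kappa_0<1/3$, and let constants depend on $\kappa_0$. For $\tau\ge0$, $0<\kappa\le\kappa_0$, $n\ge3$ and $\varepsilon\le c\kappa$,
$$T_{\rm plain}\gtrsim F(\kappa e^{-3\tau/2},\varepsilon)+\frac{\log n}\kappa,\qquad T_{\rm pre}\gtrsim F(\kappa e^{-3\tau/2},\varepsilon).$$

(b) For $\kappa\in(0,1]$, $\tau\ge1$, $n\ge2$ and $\varepsilon\le c$, both $T_{\rm plain}$ and $T_{\rm pre}$ are $\gtrsim F(e^{-\tau},\varepsilon)$.

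**Corollary 3 (exact order).**

(a) Fix $\kappa_0<1/3$, and let constants depend on $\kappa_0$. Uniformly in $\tau\ge0$ and $0<\kappa\le\kappa_0$,
$$T_{\rm plain}\asymp F(\kappa e^{-3\tau/2},\varepsilon)+\frac{\log n}{\kappa+\varepsilon}\qquad(n\ge1/\kappa,\ \varepsilon\le c),$$
$$T_{\rm pre}\asymp F(\kappa e^{-3\tau/2},\varepsilon)\qquad(\varepsilon\le c\kappa^2).$$

(b) Fix $\kappa\ne1/3$, and let constants depend on $\kappa$. For $\tau\ge1$ and $\varepsilon\le c$,
$$T_{\rm pre}\asymp\begin{cases}F(e^{-3\tau/2},\varepsilon),&\kappa<1/3,\\ F(e^{-\tau},\varepsilon),&\kappa>1/3.\end{cases}$$

I do not determine the exponent at $\kappa=1/3$, nor whether the term $\log(1/\kappa)$ in Theorem 1 is needed outside the ranges of Corollary 3.

**Method.** As in Chizat, Delalande and Vaškevičius [4], we combine the one-step entropy decrease with a bound on the variance of the error in the potentials. The new ingredients are the two variance bounds of Section 3 and the examples of Section 5.

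The first variance bound rematches three independent samples from the optimal plan along a cycle in $G$. This costs a factor $\rho^3$ and gives a lower bound on the *square* of the entropy gap, which explains the exponent $3/2$. Rematching along cycles uses the cyclical invariance of entropic plans, as in Bernton, Ghosal and Nutz [3].

## 2. Preliminaries

In Sections 2–4 the instance is $(\tau,\kappa)$-well-bounded. In particular $\gamma,\gamma'\ge\kappa$. We write $\operatorname{osc}h=\max h-\min h$, and $\operatorname{sd}$ for standard deviation. Put
$$\phi(t)=e^t-1-t,\qquad \Lambda(t)=\log(1+\sqrt t).$$

For all real $t$,
$$\phi(t)\ge\frac{t^2}{2+|t|},\qquad \phi(t)\ge(e^{t/2}-1)^2.\tag{1}$$
The first inequality is clear for $t\ge0$. For $t=-a<0$ it is equivalent to $\tanh(a/2)\le a/2$. In the second, the two sides differ by $2\phi(t/2)\ge0$. The second inequality gives, for $a\ge0$,
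$$\phi(a)\phi(-a)\ge(e^{a/4}-e^{-a/4})^4\ge(e^{a/4}-1)^4.\tag{2}$$

The function $z\mapsto(e^{\sqrt z}-1)^2=\sum_{j\ge2}(2^j-2)z^{j/2}/j!$ is convex. By Jensen's inequality, every random variable $Z\ge0$ therefore satisfies
$$\|Z\|_2\le\log\big(1+\|e^Z-1\|_2\big).\tag{3}$$

A *scaling* of $K$ is a matrix $P_{xy}=e^{f(x)+g(y)}K_{xy}\mu_x\nu_y$. It is *exact* if its marginals are $\mu,\nu$. The next lemma is a short form of the structural stability argument of [9, 10].

**Lemma 4.** Let $B=2/(\rho^2\kappa)$. If a scaling has row sums $\mu$ and column sums $\nu'$ with $\|\nu'-\nu\|_1\le\kappa$, then $\operatorname{osc}f\le\log B$. Moreover, an exact scaling exists.

*Proof.* Write $P_{xy}=a_xb_yK_{xy}\mu_x\nu'_y$ with $a=e^f$. The marginal conditions are
$$a_x\sum_yK_{xy}b_y\nu'_y=1,\qquad b_y\sum_xK_{xy}a_x\mu_x=1.$$
Since $\nu'(G_x)\ge\gamma-\kappa/2$, for all $x,y$ we have
$$\frac\kappa2\le\mu(G^y)+\nu'(G_x)-1\le P(G^y\times G_x)
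\le\sum_{x'\in G^y}a_{x'}\mu_{x'}\sum_{y'\in G_x}b_{y'}\nu'_{y'}\le\frac1{\rho^2a_xb_y}.$$
Thus $\max a\cdot\max b\le B$. Also $\min a\cdot\max b\ge1$, so $\max a/\min a\le B$.

For small $\delta>0$ the positive matrix $\max\{K,\delta\}$ is well-bounded, and it has an exact scaling by Sinkhorn's theorem [15]. Normalize $\max a=1$. Then $a_x\in[1/B,1]$ and $b_y\in[1,B]$. A subsequential limit as $\delta\to0$ is an exact scaling of $K$. ∎

Fix an exact scaling $P^*$ with potentials $f^*,g^*$. Let $f_k,g_k$ be the potentials of $P^{(k)}$, so that each step changes only one of them. Put
$$u_k=f_k-f^*,\qquad w_k=g_k-g^*,\qquad s_k(x,y)=u_k(x)+w_k(y).$$
Then $P^{(k)}=e^{s_k}P^*$. Define
$$R_k=\max\{\operatorname{osc}u_k,\operatorname{osc}w_k\},\qquad V_k=\max\{\operatorname{sd}_\mu u_k,\operatorname{sd}_\nu w_k\},$$
$$D_k=\mathrm{KL}(P^*\|P^{(k)}),\qquad H_k=\mathrm{KL}(\mu\|\mu^{(k)})+\mathrm{KL}(\nu\|\nu^{(k)}).$$

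The following facts are essentially standard; see [2, 4, 5, 8].

**Lemma 5.**

1. $E_k$ and $R_k$ are nonincreasing, $|s_k|\le2R_k$, and $R_{k+1}\le\operatorname{osc}u_k$ for even $k$.
2. $D_k=\mathbb E_{P^*}\phi(s_k)$ and $D_k-D_{k+1}=H_k\ge E_k^2/2$. Hence $tE_{k+t}^2\le2D_k$ for integers $t\ge1$.
3. $D_k\le R_kE_k$ and $D_k\le2V_k\sqrt{H_k}+R_kH_k$.
4. $E_{k+2t}\le2R_k/t$ for integers $t\ge1$.

*Proof.* In parts 1–3 take $k$ even; the odd case is symmetric.

1. Column normalization changes the matrix by $E_k$ in entrywise $\ell_1$ norm. It therefore creates row error at most $E_k$. Next, $u_{k+1}=u_k$ and $w_{k+1}(y)=-\log\mathbb E_{P^*}[e^{u_k}\mid y]$, so $R_{k+1}\le\operatorname{osc}u_k$. Finally, $\mathbb E_{P^*}e^{s_k}=1$ gives $\min s_k\le0\le\max s_k$, so $|s_k|\le 2R_k$.

2. We have $D_k=-\mathbb E_{P^*}s_k=\mathbb E_{P^*}\phi(s_k)$. The formula for the decrement follows from $P^{(k+1)}_{xy}=P^{(k)}_{xy}\nu_y/\nu^{(k)}_y$. Apply Pinsker's inequality and sum over $t$ steps.

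3. Let $\bar w=w_k-\mathbb E_\nu w_k$. Since the row marginals of $P^{(k)}$ and $P^*$ agree,
$$D_k\le D_k+\mathrm{KL}(P^{(k)}\|P^*)=\sum_y\bar w(y)(\nu^{(k)}_y-\nu_y).$$
As $|\bar w|\le R_k$, this is at most $R_kE_k$. Put $\chi=\sqrt{\nu^{(k)}/\nu}-1$. By (1), $\mathbb E_\nu\chi^2\le\mathbb E_\nu\phi(\log(\nu^{(k)}/\nu))=H_k$. The displayed sum equals $\mathbb E_\nu[\bar w(2\chi+\chi^2)]$, and Cauchy–Schwarz gives the second bound.

4. We may assume $D_{k+t}>0$. For $k\le j<k+t$, parts 1–3 give $D_{j+1}\le D_j-D_j^2/(2R_k^2)$. So $1/D_j$ grows by at least $1/(2R_k^2)$ at each step, and $D_{k+t}\le2R_k^2/t$. Now apply part 2 at index $k+t$. ∎

## 3. Two variance inequalities

In this section $P=P^*$, and $u:X\to\mathbb R$ and $w:Y\to\mathbb R$ are arbitrary. Put
$$s(x,y)=u(x)+w(y),\qquad D=\mathbb E_P\phi(s),\qquad S=(\mathbb E_Ps^2)^{1/2},$$
and $V=\max\{\operatorname{sd}_\mu u,\operatorname{sd}_\nu w\}$.

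The two standard deviations differ by at most $S$, so it suffices to bound either one. Both propositions are invariant under transposition. We may therefore assume $\gamma\ge\gamma'$, which gives
$$\gamma\ge(1+\kappa)/2.\tag{4}$$

### 3.1 Rematching three samples

**Proposition 6.** With $\lambda=\kappa\rho^{3/2}$,
$$V\lesssim\Lambda(D/\lambda)+D/\kappa+S.$$

*Proof.* **Step 1: truncation.** Let $t=4\sqrt{D/\kappa}+8D/\kappa$. Then $t^2/(2+t)\ge4D/\kappa$. By (1) and Markov's inequality,
$$P(|s|>t)\le\kappa/4.$$
Call a column $y$ *good* if $P(|s|>t\mid y)\le1/2$. The other columns have total $\nu$-mass at most $\kappa/2$.

Let $\sigma(x)=(\mathbb E_P[s^2\mid x])^{1/2}$. Then $P(|s|>2\sigma(x)\mid x)\le1/4$ and $\|\sigma\|_{L^2(\mu)}=S$. Define
$$L(x,y)=\big(|s(x,y)|-2\sigma(x)-2t\big)_+,\qquad \Psi(a)=(e^{a/8}-1)^4.$$

**Step 2: rematching.** Draw $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ independently from $P$. Put
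$$d_1=s(x_1,y_2),\qquad d_2=s(x_2,y_3),\qquad d_3=s(x_3,y_1).$$
Let $\Omega$ be the event that these three rematched pairs all lie in $G$. On $\Omega$,
$$\rho^3P_{x_1y_1}P_{x_2y_2}P_{x_3y_3}\le P_{x_1y_2}P_{x_2y_3}P_{x_3y_1}.$$
Indeed, both products have the same row and column factors. The kernel entries are at most $1$ on the left and at least $\rho$ on the right. Multiplying by $\phi(d_1)(\phi(d_2)+\phi(d_3))$ and summing over all six indices gives
$$\rho^3\,\mathbb E\big[\mathbf 1_\Omega\,\phi(d_1)(\phi(d_2)+\phi(d_3))\big]\le2D^2.\tag{5}$$

**Step 3: a lower bound on the expectation.** The pair $(x_1,y_2)$ has law $\mu\otimes\nu$. Condition on $(x_1,y_2)=(x,y)$, where $(x,y)\in G$ and $y$ is good. With conditional probability at least $3/8$,
$$|s(x_1,y_1)|\le2\sigma(x)\quad\text{and}\quad|s(x_2,y_2)|\le t.$$
Given the first two samples, the conditions
$$y_3\in G_{x_2},\qquad x_3\in G^{y_1},\qquad|s(x_3,y_3)|\le t$$
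hold together with probability at least $\gamma+\gamma'-1-\kappa/4\ge3\kappa/4$.

So all five conditions hold with conditional probability at least $\kappa/4$. When they do, $\Omega$ occurs and
$$|d_1+d_2+d_3|=\Big|\sum_{i=1}^3s(x_i,y_i)\Big|\le2\sigma(x)+2t.$$
Suppose $L=L(x,y)>0$. Then $|d_1|\ge L$, and one of $d_2,d_3$ has sign opposite to $d_1$ and absolute value at least $L/2$. By (2),
$$\phi(d_1)(\phi(d_2)+\phi(d_3))\ge\phi(L/2)\phi(-L/2)\ge\Psi(L).$$
This is trivial if $L=0$. Hence (5) yields
$$\sum_{(x,y)\in G,\ y\text{ good}}\mu_x\nu_y\Psi(L(x,y))\le\frac{8D^2}{\rho^3\kappa}.\tag{6}$$

**Step 4: common neighbours.** For $x,x'\in X$ put
$$Z(x,x')=\big(|u(x)-u(x')|-2\sigma(x)-2\sigma(x')-4t\big)_+.$$
For every $y$ we have $Z(x,x')\le L(x,y)+L(x',y)$. Therefore
$$\Psi(Z(x,x')/2)\le\Psi(L(x,y))+\Psi(L(x',y)).$$
By (4), the good columns in $G_x\cap G_{x'}$ have mass at least $2\gamma-1-\kappa/2\ge\kappa/2$. Sum over these columns with weights $\nu_y$, average over $(x,x')\sim\mu\otimes\mu$, and use (6). This gives
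$$\mathbb E(e^{Z/16}-1)^4\le\frac{32D^2}{\rho^3\kappa^2}=32\Big(\frac D\lambda\Big)^2.$$
By (3) and $\|\cdot\|_2\le\|\cdot\|_4$, we get $\|Z\|_2\lesssim\Lambda(D/\lambda)$. Moreover,
$$\sqrt2\,\operatorname{sd}_\mu u=\|u(x)-u(x')\|_2\le\|Z\|_2+4S+4t.$$
Finally, $\sqrt{D/\kappa}\le2\Lambda(D/\kappa)+D/\kappa$ and $\lambda\le\kappa$. So $t\lesssim\Lambda(D/\lambda)+D/\kappa$, which completes the proof. ∎

**Remark (spectral gap).** Suppose $|X|,|Y|\ge2$, and let $\sigma_2$ be the second singular value of $(P_{xy}/\sqrt{\mu_x\nu_y})$. Choose centred $u,w$ of variance one with $\mathbb E_P[uw]=-\sigma_2$, so that $S^2=2(1-\sigma_2)$. Applying Proposition 6 to $(\delta u,\delta w)$ and letting $\delta\to0$ gives $1-\sigma_2\gtrsim\kappa e^{-3\tau/2}$.

### 3.2 Above the threshold $1/3$

We use Cheeger's inequality for reversible chains [13, 14] in the following form. Let $(W,P)$ be a finite probability space with a symmetric relation $\sim$. Suppose that
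$$(P\otimes P)\{(z,z')\in A\times A^c:z\sim z'\}\ge\Phi\,P(A)\quad\text{whenever }P(A)\le\tfrac12.\tag{7}$$
Then every $h:W\to\mathbb R$ satisfies
$$\Phi^2\operatorname{Var}h\le\mathbb E_{P\otimes P}\big[\mathbf 1_{z\sim z'}(h(z)-h(z'))^2\big].$$
This is the usual inequality for the chain that proposes $z'$ from $P$ and moves there if $z\sim z'$.

**Proposition 7.** If $\xi=\kappa-1/3>0$, then
$$V\lesssim\xi^{-2}\big(\Lambda(D/\rho)+S\big).$$

*Proof.* Let $W$ be the support of $P$. For $z=(x,y)$ and $z'=(x',y')$ in $W$, draw an arc $z\to z'$ if $(x,y')\in G$. Every out-neighbourhood has mass at least $\gamma$, and every in-neighbourhood has mass at least $\gamma'$.

Give $z=(x,y)$ the height $\omega(z)=g^*(y)+w(y)/2$. Call an arc $z\to z'$ *ascending* if $\omega(z)\le\omega(z')$. Write $z\sim z'$ if an ascending arc joins them in either direction.

**Step 1: (7) holds with $\Phi=\xi^2/16$.** First suppose $P(A)\le1/3$. Each $z\in A$ has arcs both to and from a set of mass at least $\kappa$. At least $\xi$ of this mass lies outside $A$. One of two opposite arcs is always ascending, so the left side of (7) is at least $\xi P(A)$.

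Now suppose $1/3<P(A)\le1/2$. Both sides of the cut have mass at most $2/3$. By (4), every vertex has out-neighbours of mass at least $\xi/2$ on the other side. Choose $\ell$ with
$$P(\omega<\ell)\le\xi/4\le P(\omega\le\ell).$$
Each vertex of height at most $\ell$ has ascending arcs across the cut to a set of mass at least $\xi/4$. So ascending crossing arcs have $P\otimes P$-mass at least $\xi^2/16$. The left side of (7) is then at least $\xi^2/32$.

**Step 2: reduction to ascending arcs.** Draw $z,z'$ independently from $P$. Let $U$ be the event that $z\to z'$ is an ascending arc, and put $d=s(x,y')$. Then $w(y')-w(y)=d-s(z)$. Cheeger's inequality for $h(z)=w(y)$ gives
$$\operatorname{sd}_\nu w\lesssim\xi^{-2}\big(\|\mathbf 1_Ud\|_2+S\big).$$
Let $Z=|d|$ on the event $U\cap\{|d|\ge2|s(z)|\}$, and $Z=0$ elsewhere. Then $\|\mathbf 1_Ud\|_2\le\|Z\|_2+2S$.

**Step 3: bounding $Z$.** The triple $(x,y,y')$ has law $P_{xy}\nu_{y'}$. On $U$, the height inequality and $K_{xy}\le1\le K_{xy'}/\rho$ give
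$$P_{xy}\nu_{y'}\le\rho^{-1}P_{xy'}\nu_y\,e^{(d-s(z))/2}.$$
Where $Z>0$, the last exponential is at most $e^{d/2+|d|/4}$. By (1),
$$\phi(d)\ge e^{d/2+|d|/4}\big(e^{|d|/8}-e^{-3|d|/8}\big)^2\ge e^{d/2+|d|/4}\big(e^{|d|/8}-1\big)^2.$$
Consequently
$$\mathbb E(e^{Z/8}-1)^2\le\rho^{-1}\sum_{x,y,y'}P_{xy'}\nu_y\,\phi(s(x,y'))=D/\rho.$$
By (3), $\|Z\|_2\le8\Lambda(D/\rho)$. ∎

## 4. Proof of Theorem 1

Let $N=n$ for the plain algorithm and $N=1$ for the pre-scaled one. Take $\lambda$ as in part (a) or (b). In case (b), constants may depend on $\kappa$. Put $\bar\kappa=\max\{\kappa,\varepsilon\}$. In both cases $\lambda\le\kappa e^{-\tau}$, so
$$\frac{1+\tau}{\bar\kappa}\le F(\lambda,\bar\kappa)\le F(\lambda,\varepsilon).\tag{8}$$

**Step 1: reaching error $\bar\kappa$.** For the plain algorithm, $e^{-f_0(x)}=\sum_yK_{xy}\in[\rho,n]$. For the pre-scaled algorithm, $e^{-f_0(x)}=\sum_yK_{xy}\nu_y\in[\rho\kappa,1]$. By Lemmas 4 and 5,
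$$R_1\le\operatorname{osc}f_0+\operatorname{osc}f^*\lesssim1+\tau+\log(N/\kappa).$$
Lemma 5(4) gives an even index $k_0$ with
$$E_{k_0}\le\bar\kappa,\qquad k_0\lesssim\frac{1+\tau+\log(N/\kappa)}{\bar\kappa}.\tag{9}$$
If $\varepsilon\ge\kappa$, the theorem follows from (8) and (9). Assume from now on that $\varepsilon<\kappa$.

Apply Lemma 4 to $P^{(k_0)}$ and to $P^*$, and put $R=2\log B$. By Lemma 5, for all $k>k_0$,
$$R_k\le R,\qquad D_k\le R\kappa.$$
Note that $1\le R\lesssim\log(e/\lambda)$. The dimension plays no further role.

**Step 2: the entropy decrease.** We claim that
$$Rd\lesssim\Lambda(d/\lambda)^2\qquad(0<d\le R).\tag{10}$$

- If $d\le\lambda$, then $\Lambda(d/\lambda)^2\ge d/(4\lambda)$ and $R\lesssim1/\lambda$.
- If $\lambda\le d\le\sqrt\lambda$, then $Rd\lesssim1$ and $\Lambda(d/\lambda)\ge\log2$.
- If $\sqrt\lambda\le d\le R$, then $\Lambda(d/\lambda)\ge\log(1+\lambda^{-1/4})\gtrsim R$.

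This proves (10).

Fix $k>k_0$ with $D=D_k>0$, and write $H=H_k$. By (1) and $|s_k|\le2R$, we have $\mathbb E_{P^*}s_k^2\le4RD$. Combining Lemma 5(3) with Proposition 6 or 7 gives
$$D\lesssim\sqrt H\Big(\Lambda(D/\lambda)+\frac D\kappa+\sqrt{RD}\Big)+RH.$$
One of the four terms on the right is $\gtrsim D$. Hence
$$H\gtrsim\min\Big\{\frac{D^2}{\Lambda(D/\lambda)^2},\ \kappa^2,\ \frac DR\Big\}.$$
By (10), the last entry can be dropped. Thus
$$D_k-D_{k+1}\gtrsim\min\Big\{\kappa^2,\ \frac{D_k^2}{\Lambda(D_k/\lambda)^2}\Big\}.\tag{11}$$

**Step 3: counting iterations.** Let $0<d\le R\kappa$. By (11) and $\Lambda(2t)\le2\Lambda(t)$, the number of indices $k>k_0$ with $D_k\in(d,2d]$ is
$$\lesssim1+\frac d{\kappa^2}+\frac{\Lambda(d/\lambda)^2}{d}.$$
By (10), the last term absorbs the first.

Fix $d_0>0$ and sum over $d=2^jd_0\le R\kappa$. Once $D_k\le d_0$, Lemma 5(2) gives error at most $\varepsilon$ after $\lceil2d_0/\varepsilon^2\rceil$ more steps. Therefore
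$$T(\varepsilon)\lesssim k_0+\frac R\kappa+\frac{d_0}{\varepsilon^2}+\sum_{j\ge0}\frac{\Lambda(2^jd_0/\lambda)^2}{2^jd_0}.\tag{12}$$
We use $\Lambda(t)^2\le t$ for $t\le1$, and $\Lambda(t)\le1+\log t$ for $t\ge1$.

If $\varepsilon\le\lambda$, take $d_0=\varepsilon^2/\lambda$. The last two terms of (12) are then $\lesssim\lambda^{-1}(1+\log(\lambda/\varepsilon))$.

If $\varepsilon>\lambda$, put $\ell=1+\log(\varepsilon/\lambda)$ and take $d_0=\varepsilon\ell$. Then $\Lambda(2^jd_0/\lambda)\le2\ell+j$, and the last two terms are $\lesssim\ell/\varepsilon$.

In either case these terms are $\lesssim F(\lambda,\varepsilon)$. By (8) and (9), the first two terms of (12) are $\lesssim F(\lambda,\varepsilon)+\kappa^{-1}\log(N/\kappa)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Our examples have some kernel entries equal to $0$ or $1$. For $\tau>0$ the lower bounds also hold for finite, strictly positive costs, as assumed in [10]. To see this, clip the entries to $[\delta,1-\delta]$. For small $\delta$ this preserves well-boundedness and, by continuity, any finite set of strict inequalities $E_k>\varepsilon$.

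### 5.1 Two-row examples

Suppose there are two rows. Write a column-normalized scaling as $a_xK_{xy}b_y$, and put $z=\log(a_1/a_2)$. Its first row sum is
$$r(z)=\sum_y\nu_y\frac{e^zK_{1y}}{e^zK_{1y}+K_{2y}}.$$
Let $\psi=\log\frac r{1-r}$, let $z^*$ solve $r(z^*)=\mu_1$, and let $z_j$ be the parameter of $P^{(2j-1)}$. Then
$$z_{j+1}=z_j-\psi(z_j)+\psi(z^*),\qquad E_{2j-1}=2|r(z_j)-r(z^*)|.\tag{13}$$

**Example A: dependence on $\kappa$ and $n$.** Let $\kappa<1/3$, $a=5\kappa/4$, and
$$K=\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix},\qquad
\mu=\Big(\frac12-\frac\kappa4,\ \frac12+\frac\kappa4\Big),\qquad
\nu=\Big(\frac12-a,\ 2a,\ \frac12-a\Big).$$
Split the last column into $n-2$ identical columns that share its weight. This is a parametrized variant of the tightness example in [10]. It is $(\tau,\kappa)$-well-bounded for every $\tau\ge0$.

Here $r(z)=\frac12+a\tanh(z/2)$ and $z^*=\log(2/3)$. With $t=\tanh(z/2)$,
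$$0<\psi'(z)=\frac{2a(1-t^2)}{1-4a^2t^2}\le2a\le\frac56,\qquad|\psi|\lesssim\kappa.$$

Put $\zeta_j=z_j-z^*$. In the pre-scaled run, $z_1=\log(\mu_1/\mu_2)\ge\log(5/7)$, so $\zeta_1\ge\log(15/14)$. In the plain run, $z_1$ is larger by $\log\frac{n-1}2$, so $\zeta_1\gtrsim\log n$. By (13),
$$\zeta_{j+1}\ge\max\{(1-2a)^j\zeta_1,\ \zeta_1-C\kappa j\},\qquad E_{2j-1}\gtrsim\kappa\min\{\zeta_j,1\}.$$
For $\varepsilon\le c\kappa$, error at most $\varepsilon$ forces $\zeta_j\le C\varepsilon/\kappa\le\zeta_1/2$. Hence
$$T_{\rm pre}\gtrsim F(\kappa,\varepsilon),\qquad T_{\rm plain}\gtrsim F(\kappa,\varepsilon)+\frac{\log n}\kappa.\tag{14}$$

**Example B: proof of Theorem 2(b).** Let $\rho\le1/e$ and
$$K=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix},\qquad\nu=\Big(\frac12,\frac12\Big),\qquad\mu_1>\frac12.$$
This instance is $(\tau,1)$-well-bounded. In both runs $z_1=\psi(z^*)$, so the recursion (13) may be started at $z_0=0$.

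We have $r=(p_1+p_2)/2$, where $p_1=e^z/(e^z+\rho)$ and $p_2=\rho e^z/(1+\rho e^z)$. Differentiating gives
$$r'=\tfrac12\sum_ip_i(1-p_i)=r(1-r)-\tfrac14(p_1-p_2)^2.$$
Thus $0<\psi'\le1-(p_1-p_2)^2$. It follows that $0\le z_j\le\min\{z^*,j\psi(z^*)\}$.

*Case 1: $\rho\le\varepsilon\le c$.* Take $\mu_1=\frac12+2\varepsilon$. Since $r(z)-\frac12\le\rho e^z/2$, error at most $\varepsilon$ forces $z_j\ge\log(3\varepsilon/\rho)$. As $z_j\lesssim j\varepsilon$, we get $T(\varepsilon)\gtrsim F(\rho,\varepsilon)$.

*Case 2: $\varepsilon\le c'\rho$, for a small absolute constant $c'$.* Take $\mu_1=r(1)$. On $[0,1]$ we have $r'\asymp\rho$, $r\in[\frac12,\frac34]$ and $p_1-p_2\ge1/5$. So $1-\psi'\ge e^{-C\rho}$ there. Hence $1-z_j\ge e^{-C\rho j}$ and $E_{2j-1}\gtrsim\rho e^{-C\rho j}$. Again $T(\varepsilon)\gtrsim F(\rho,\varepsilon)$.

*Case 3: $c'\rho<\varepsilon<\rho$.* If $\varepsilon$ is small enough, Case 1 applies at accuracy $\rho$. It gives $T(\varepsilon)\ge T(\rho)\gtrsim1/\rho\asymp F(\rho,\varepsilon)$. ∎

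### 5.2 The exponent $3/2$: proof of Theorem 2(a)

Constants now depend on $\kappa_0$. Put $\lambda=\kappa\rho^{3/2}$. By (14), it remains to find, for each of the two algorithms, an instance with $T(\varepsilon)\gtrsim F(\lambda,\varepsilon)$. For bounded $\tau$ this also follows from (14). So assume $\tau\ge\tau_0$, where $\tau_0$ is a large constant chosen last.

Let $0<\beta\le c_1\kappa$, where $c_1$ is a small constant. Put $q=\kappa+\beta$ and $p=(1-q)/2$. Since $\kappa\le\kappa_0<1/3$, we have $p-q\gtrsim1$ and $p\ge1/3$. Consider the two instances
$$K=\begin{pmatrix}1&0&\rho\\0&\rho&1\\\rho&1&0\end{pmatrix},\qquad\nu=(p,p,q),\qquad\mu^\pm=(p\pm\beta,\ p\mp\beta,\ q).$$
Both are $(\tau,\kappa)$-well-bounded, because $\gamma+\gamma'\ge2(p+q)-\beta=1+\kappa$.

Every scaling $P$ of $K$ satisfies
$$P_{13}P_{22}P_{31}=\rho^3P_{11}P_{23}P_{32}.\tag{15}$$
Suppose $P$ has total mass one and marginal error $E\le c_1\kappa$. Then $P_{23},P_{32}\le2q$. Subtracting the third column sum from the second row sum gives
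$$P_{22}\ge p-q-\beta-E\ge(p-q)/2.$$
Also, $P_{13}-P_{31}$ is the first row sum minus the first column sum. So, for a constant $A=A(\kappa_0)\ge1$,
$$P_{13}P_{31}\le A^2\lambda^2,\qquad|P_{13}-P_{31}\mp\beta|\le E.\tag{16}$$

Choose $\beta=4\max\{\varepsilon,A\lambda\}$. This is at most $c_1\kappa$ when $\varepsilon\le c\kappa$ and $\tau_0$ is large.

**Step 1: the two runs separate slowly.** Write the iterates as $e^{\hat f(x)+\hat g(y)}K_{xy}$. The updates are
$$\hat f(x)\leftarrow\log\mu^\pm_x-\log\sum_yK_{xy}e^{\hat g(y)},\qquad
\hat g(y)\leftarrow\log\nu_y-\log\sum_xK_{xy}e^{\hat f(x)}.$$
They are $1$-Lipschitz in the supremum norm, and $\|\log\mu^+-\log\mu^-\|_\infty\le8\beta$. The two runs start from the same $\hat g$. Hence their iterates $P^\pm$ at step $k$ satisfy
$$\log(P^+_{13}/P^-_{13})\le16\beta(k+1).$$

Suppose both runs have error at most $\beta/2$ at step $k$. By (16), $P^+_{13}\ge\beta/2$ and $P^-_{31}\ge\beta/2$. The latter gives $P^-_{13}\le2A^2\lambda^2/\beta$, so $P^+_{13}/P^-_{13}\ge(\beta/(2A\lambda))^2$. Since errors are nonincreasing, one of the two instances satisfies
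$$T(\varepsilon)\ge T(\beta/2)\ge\frac1{8\beta}\log\frac\beta{2A\lambda}-1\gtrsim F(\lambda,\max\{\varepsilon,\lambda\}).\tag{17}$$

This finishes the proof when $\varepsilon\ge\lambda$. Fix that instance and assume $\varepsilon<\lambda$, so that $\beta=4A\lambda$. We must show that its error also decays slowly below the level $\beta/2$.

**Step 2: the error reaches $c_1\kappa$ early.** For the exact scaling, (16) gives $P^*_{13},P^*_{31}\le2\beta$. The marginal equations then give $P^*_{11},P^*_{22}\asymp1$ and $P^*_{23},P^*_{32}\asymp\kappa$. By (15), $P^*_{13}\asymp P^*_{31}\asymp\lambda$. Comparing the nonzero entries within column 1 and within column 2 yields
$$e^{f^*(1)-f^*(3)}\asymp\rho^{-1/2},\qquad e^{f^*(2)-f^*(3)}\asymp\rho^{-1}.$$
For either algorithm, $e^{-f_0(x)}\in[\rho/3,3]$. Thus $R_1\lesssim\tau$. By Lemma 5(4), there is an even $k_*\lesssim\tau/\kappa$ with $E_{k_*}\le c_1\kappa$.

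**Step 3: an invariant cone.** For even $k\ge k_*$ let $h_k=\nu^{(k)}/\nu-1$ and $Q=P^{(k+1)}$. Since $P^{(k)}_{xy}=Q_{xy}(1+h_k(y))$, we have $\mu_x=\sum_yQ_{xy}(1+h_k(y))$. Substituting this into the next row normalization gives
$$h_{k+2}=Mh_k,\qquad M_{yy'}=\sum_x\frac{Q_{xy}Q_{xy'}}{\nu_y\,\mu_x^{(k+1)}}.$$
The matrix $M$ is row-stochastic.

Put $\delta_k=2\beta+E_k\le3c_1\kappa$. By (16), $Q_{13},Q_{31}\le\delta_k$, and so $Q_{23}=q-Q_{13}\ge q/2$. Therefore
$$1-M_{11}\le\frac{Q_{13}+Q_{31}}p\le6\delta_k,\qquad M_{32}\ge\frac{Q_{23}Q_{22}}q\ge\frac{p-q}4.$$

Let $a_k=|h_k(1)|$ and $b_k=|h_k(3)|$. From $\sum_y\nu_yh_k(y)=0$ we get $|h_k(2)|\le a_k+(q/p)b_k$. In particular,
$$a_k/3\le E_k\le a_k+b_k,\qquad b_k\le E_k/q\le1.$$
Choose $\alpha=\alpha(\kappa_0)>0$ with $2\alpha\le(p-q)^2/4$. Then $M_{32}(1-q/p)\ge2\alpha$, and the recursion gives
$$a_{k+2}\ge a_k-6\delta_k(2a_k+b_k),\qquad b_{k+2}\le a_k+(1-2\alpha)b_k.\tag{18}$$

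Take $c_1$ small enough that $6\delta_k(2+1/\alpha)\le\alpha$. If $a_k\ge\alpha b_k$, then (18) gives
$$a_{k+2}\ge\big(1-6\delta_k(2+1/\alpha)\big)a_k\ge(1-\alpha)a_k\ge\alpha b_{k+2}.\tag{19}$$
So the cone $\{a\ge\alpha b\}$ is invariant. Outside the cone, $b_{k+2}\le(1-\alpha)b_k$ and $E_k\le2b_k$.

**Step 4: slow decay.** Let $k_1$ be the last even index with $E_{k_1}>\beta/2$. By (17), $k_1\gtrsim1/\lambda=e^{3\tau/2}/\kappa$. So $k_1\ge2k_*$ when $\tau_0$ is large.

Suppose $(a_{k_1},b_{k_1})$ is outside the cone. By invariance, so are all the pairs at even times in $[k_*,k_1]$. Then
$$2A\lambda<E_{k_1}\le2(1-\alpha)^{k_1/4}\le2e^{-c/\lambda}.$$
This is false for large $\tau_0$, because $\lambda\le e^{-3\tau_0/2}$.

Thus the pair lies in the cone at time $k_1$, and $a_{k_1+2}\gtrsim a_{k_1}\gtrsim E_{k_1}\gtrsim\lambda$. For even $k\ge k_1+2$ we have $\delta_k\le3\beta$, so (19) gives $a_{k+2}\ge e^{-C\lambda}a_k$. Hence
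$$E_k\gtrsim\lambda e^{-C\lambda k}\qquad\text{for all even }k\ge k_1.$$
Apply this at the even index in $\{T(\varepsilon),T(\varepsilon)+1\}$. It gives
$$\lambda^{-1}\log(\lambda/\varepsilon)\lesssim T(\varepsilon)+\lambda^{-1}.$$
By (17), $\lambda^{-1}\lesssim T(\varepsilon)$. Therefore $T(\varepsilon)\gtrsim F(\lambda,\varepsilon)$, as required. ∎

## 6. Proof of Corollary 3

Let $\lambda=\kappa e^{-3\tau/2}$, and let $c\le1$ be the constant in Theorem 2(a).

Consider first the plain algorithm with $n\ge1/\kappa$. Then $\log(n/\kappa)\le2\log n$, so Theorems 1 and 2 match for $\varepsilon\le c\kappa$.

If $c\kappa<\varepsilon\le c\kappa_0$, put $\kappa'=\varepsilon/c$. Every $(\tau,\kappa')$-well-bounded instance is $(\tau,\kappa)$-well-bounded. Theorem 2(a), applied with $\kappa'$, gives
$$T_{\rm plain}\gtrsim\frac{1+\tau+\log n}{\varepsilon}.$$
The upper bound in Theorem 1 is at most a constant times this, because $F(\lambda,\varepsilon)\le\varepsilon^{-1}\log(e/\lambda)$ and $\log(1/\kappa)\le\log n$.

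For the pre-scaled algorithm with $\varepsilon\le c\kappa^2$, we have
$$\frac{\log(1/\kappa)}\kappa\le F(\kappa,\kappa^2)\le F(\lambda,\varepsilon).$$
So the two theorems match again. This proves (a).

For fixed $\kappa$, the term $\log(1/\kappa)/(\kappa+\varepsilon)$ is bounded, while $F\ge1$. Part (b) now follows from Theorems 1(a) and 2(a) when $\kappa<1/3$, and from Theorems 1(b) and 2(b) when $\kappa>1/3$. ∎

## References

For general background on matrix scaling, see [1].

[1] M. Idel, *A review of matrix scaling and Sinkhorn's normal form for matrices and positive maps*, arXiv:1609.06349, 2016.

[2] J. Altschuler, J. Weed, P. Rigollet, *Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration*, NeurIPS 2017.

[3] E. Bernton, P. Ghosal, M. Nutz, *Entropic optimal transport: geometry and large deviations*, Duke Math. J. 171 (2022).

[4] L. Chizat, A. Delalande, T. Vaškevičius, *Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings*, Math. Program. 215 (2026); arXiv:2407.01202.

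[5] P. Dvurechensky, A. Gasnikov, A. Kroshnin, *Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm*, ICML 2018.

[6] J. Franklin, J. Lorenz, *On the scaling of multidimensional matrices*, Linear Algebra Appl. 114/115 (1989).

[7] W. Gao, Z. Qu, Y. Ye, M. Udell, *Tight nonasymptotic local convergence of Sinkhorn–Knopp*, Optimization Online preprint, August 2026.

[8] P. Ghosal, M. Nutz, *On the convergence rate of Sinkhorn's algorithm*, arXiv:2212.06000.

[9] K. He, *Phase transition of the Sinkhorn–Knopp algorithm*, SODA 2026.

[10] K. He, *Dimension-free Sinkhorn for optimal transport: bypassing extremal costs*, arXiv:2604.03787, 2026.

[11] K. He, *Global Sinkhorn convergence and spectral stability of matrix scaling*, arXiv:2611.08963, 2026.

[12] P. A. Knight, *The Sinkhorn–Knopp algorithm: convergence and applications*, SIAM J. Matrix Anal. Appl. 30 (2008).

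[13] G. Lawler, A. Sokal, *Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality*, Trans. Amer. Math. Soc. 309 (1988).

[14] A. Sinclair, M. Jerrum, *Approximate counting, uniform generation and rapidly mixing Markov chains*, Inform. and Comput. 82 (1989).

[15] R. Sinkhorn, *Diagonal equivalence to matrices with prescribed row and column sums*, Amer. Math. Monthly 74 (1967).

[16] G. Wang, *Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis*, arXiv:2606.28973, 2026.
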